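\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\lh}{\overleftarrow{h}}
\newcommand{\rh}{\overrightarrow{h}}
\newcommand{\uk}{\underline{k}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frd}{\mathfrak{d}}
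\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}

\title{Arithmetic volume of Shtukas and the splitting principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang--Wei that expresses the arithmetic volume of Shtukas, for arbitrary coweights of a split semisimple group, through derivatives of zeta functions. The proof rests on a splitting principle: a cohomology class on the Hecke stack is determined by its restrictions to modifications of torus bundles. The argument also removes the rationality hypothesis of the theorem, and gives a formula that holds without its commutativity hypothesis.
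\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Feng, Yun and Zhang \cite{FYZ} found that the regularized Chern numbers of moduli stacks of Shtukas are higher derivatives of zeta functions. Their formula is a function field counterpart of the formulas for arithmetic volumes of Shimura varieties, and it covers minuscule modifications. It involves constants called eigenweights, which were computed for classical groups in \cite{FYZ,Feng}. Wang and Wei \cite{WW} extended the formula to all modification types, and described the constants through the Langlands dual group.

The geometric content of their theorem is a \emph{commutator relation} \cite[Theorem 3.2]{WW}, which says how a characteristic class of a $G$-bundle changes under a Hecke modification. We know of two proofs. The one in \cite[\S3.5]{WW} reduces to $\mathrm{GL}_N$, uses a theorem of Ginzburg to restate the relation for perverse sheaves, and propagates it by convolution from a minuscule case. More recently, Liu \cite{Liu} proved the much more general relation conjectured in \cite{LW}, by developing fusion and purity on a stack of formal multidisks.

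In this article we show that it suffices to check the relation on $T$-bundles, for a maximal torus $T\subset G$. There it amounts to the fact that twisting a line bundle by a divisor adds the class of the divisor to $c_1$. We then derive the volume formula in full.

\subsection{Main result}
We first state the theorem for Chern classes of line bundles. The general version is Theorem \ref{thm:main}.

\subsubsection{Shtukas and their volume}
Let $C$ be a smooth projective geometrically connected curve of genus $g$ over $\FF_q$, with zeta function $\zeta_C(s)=Z_C(q^{-s})$. Let $G$ be a split semisimple group of rank $n$ over $\FF_q$, whose basic invariants have degrees $d_1,\dots,d_n$.

For a dominant coweight $\lambda$, put $d_\lambda=\langle2\rho,\lambda\rangle$. The Hecke stack $\Hk_{\leq\lambda}$ classifies a point $c\in C$, the leg, together with a modification $\cE'\dashrightarrow\cE$ of $G$-bundles at $c$ bounded by $\lambda$. For $\lambda_I=(\lambda_1,\dots,\lambda_r)$, let $\Hk_{\leq\lambda_I}$ be the stack of chains $\cE_0\dashrightarrow\cdots\dashrightarrow\cE_r$ of such modifications, and let $h_0,h_r:\Hk_{\leq\lambda_I}\to\Bun_G$ record the two ends. The stack $\Sht_{\leq\lambda_I}$ classifies chains with an isomorphism between $\cE_0$ and the Frobenius twist of $\cE_r$.

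Fix a $\QQ$-line bundle $\cL$ on the local Hecke stack, for instance the determinant line bundle of \cite[\S4.1]{WW}. Pulling it back along the $i$-th modification gives $\cL_i$ on $\Hk_{\leq\lambda_I}$. Define an endomorphism of $H_c^*(\Bun_G)$ by
\begin{equation}\label{eq:gammaintro}
\Gamma_{c,\lambda_I}(\beta)=h_{0,!}\Bigl(h_r^*\beta\cup\prod_{i=1}^rc_1(\cL_i)^{d_{\lambda_i}+1}\Bigr),
\end{equation}
where $h_{0,!}$ is integration along the fibers. Following \cite{FYZ,WW}, the \emph{arithmetic volume} is
\[
\vol(\Sht_{\leq\lambda_I},\cL)=\sum_m(-1)^m\tr\bigl(\Frob\circ\Gamma_{c,\lambda_I}\mid H^m_c(\Bun_G)\bigr).
\]

\subsubsection{Main result: one modification type}
The pair $(\lambda,\cL)$ determines a number $b_\lambda$ and a graded endomorphism $E_{v_\lambda}$ of the space $\VV$ of indecomposable invariants (see \S\ref{sec:constants} and \S\ref{sec:linebundles}). Neither depends on $C$. The \emph{eigenweights} $\epsilon_{\lambda,1},\dots,\epsilon_{\lambda,n}$ are the eigenvalues of $-E_{v_\lambda}$, where $\epsilon_{\lambda,j}$ occurs in degree $d_j$.

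\begin{thm}[Wang--Wei]\label{thm:same}
We have $b_\lambda\in\QQ$ and $\epsilon_{\lambda,j}\in\overline{\QQ}$. If $\lambda_I=(\lambda,\dots,\lambda)$ and $\Sht_{\leq\lambda_I}$ is nonempty, then
\[
\vol(\Sht_{\leq\lambda_I},\cL)=|\pi_1(G)|\,q^{\dim\Bun_G}(\log q)^{-r}\Bigl(\frac{d}{ds}\Bigr)^r\Big|_{s=0}\Bigl(q^{(2g-2)b_\lambda s}\prod_{j=1}^n\zeta_C(\epsilon_{\lambda,j}s+d_j)\Bigr).
\]
\end{thm}

\subsubsection{Main result: several modification types}
Suppose that the endomorphisms $E_{v_{\lambda_i}}$ commute, which is automatic when the $d_j$ are distinct. Order their eigenvalues by a simultaneous graded triangularization, and put
\[
D_{\lambda_i}=(2g-2)b_{\lambda_i}+(\log q)^{-1}\sum_{j=1}^n\epsilon_{\lambda_i,j}\partial_{s_j},
\qquad
\mathscr{L}_{C,G}(s_1,\dots,s_n)=\prod_{j=1}^n\zeta_C(s_j+d_j).
\]

\begin{thm}[Wang--Wei]\label{thm:diff}
If the $E_{v_{\lambda_i}}$ commute and $\Sht_{\leq\lambda_I}$ is nonempty, then
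\[
\vol(\Sht_{\leq\lambda_I},\cL)=|\pi_1(G)|\,q^{\dim\Bun_G}\bigl(D_{\lambda_1}\cdots D_{\lambda_r}\mathscr{L}_{C,G}\bigr)(0,\dots,0).
\]
\end{thm}

The dual group formulas for $b_\lambda$ and $\epsilon_{\lambda,j}$ in \cite[\S4.2]{WW} are separate results. We neither use nor reprove them.

\subsection{New ingredients}
We keep the plan of \cite{FYZ,WW}: prove the commutator relation, deduce that the Hecke operators are triangular, and sum their traces. There are two changes.

The main one is the splitting principle, Proposition \ref{prop:splitting}: restriction to modifications of $T$-bundles is injective on $H^*(\Hk_{\leq\lambda})$. It comes down to the nonvanishing of two determinants. One is the Jacobian of the basic invariants, and the other belongs to restriction to the $T$-fixed points of a Schubert variety. Each has a history. The first argument is the one we recall from the proof by Heinloth and Schmitt \cite{HS} that the Atiyah--Bott classes are independent. Fixed point localization was applied to the local Hecke stack by Bezrukavnikov and Finkelberg \cite[\S3]{BF}. Our observation is that together they control the global Hecke stack, for every coweight and in every genus.

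The second change is smaller. The Ran and augmentation filtrations of \cite{FYZ,WW} are replaced by one grading, in which the Atiyah--Bott classes of an invariant of degree $d$ have height $2d-1$. The sum of traces is then a derivative of a product of geometric series, which gives its value and its convergence at once.

The one substantial result we quote is the Atiyah--Bott formula (Theorem \ref{thm:AB}). It involves no Hecke operators, and the earlier proofs need it already for $r=0$. From \cite{FYZ,WW} we take definitions but no theorems.

\subsection{Notations}
Cohomology is geometric, with coefficients in $k=\overline{\QQ}_\ell$ for a prime $\ell\nmid q$. We fix an arbitrary isomorphism $k\cong\CC$ and trivialize Tate twists. The operator $\Frob$ is pullback by the $q$-Frobenius morphism. It multiplies the class $\xi\in H^2(C)$ of a point by $q$. We write $\int_C:H^*(Y\times C)\to H^{*-2}(Y)$ for integration over the last factor, and regard $H^*(Y)$ and $H^*(C)$ as subrings of $H^*(Y\times C)$. The components of $\Bun_G$ are $\Bun_G^e$ for $e\in\pi_1(G)$. Since $G$ is split, Frobenius preserves each of them.

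Let $T\subset G$ be a split maximal torus with Weyl group $W$, and let $\chi_1,\dots,\chi_n$ be a basis of $X^*(T)$. Then $R:=H^*(\BB T)=k[x_1,\dots,x_n]$ with $x_i=c_1(\chi_i)$. A coweight $\mu$ has coordinates $\mu_i=\langle\chi_i,\mu\rangle$. The \emph{degree} of a polynomial is its usual degree, which is half its cohomological degree. We have $H^*(\BB G)=R^W=k[p_1,\dots,p_n]$ with $p_j$ homogeneous of degree $d_j\geq2$. We identify $\VV:=R^W_+/(R^W_+)^2=\bigoplus_d\VV_d$ with the span of the $p_j$.

Let $\mathbb{D}$ be the pointed formal disc. For $H=G$ or $T$, the stack $\cB_H=\BB(L^+H\rtimes\Aut(\mathbb{D}))$ classifies a pointed formal disc with an $H$-bundle. Let $\hbar$ be the first Chern class of the tangent line at the marked point. Then
\[
S:=H^*(\cB_G)=R^W[\hbar],\qquad H^*(\cB_T)=R[\hbar].
\]

\section{General formalism}
This section recalls the definitions of \cite[\S2]{WW}, proves one lemma about Schubert varieties, and states the general theorem.

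\subsection{Volume data}
Let $\Hk^{\loc}_{\leq\lambda}$ be the stack of pointed formal discs with a modification of $G$-bundles bounded by $\lambda$. Restriction to the disc around the leg gives two Cartesian squares
\begin{equation}\label{diag:hecke}
\begin{tikzcd}
\Bun_G\times C\ar[d,"f"']&\Hk_{\leq\lambda}\ar[l,"\lh"']\ar[r,"\rh"]\ar[d,"f_{\Hk}"]&\Bun_G\times C\ar[d,"f"]\\
\cB_G&\Hk^{\loc}_{\leq\lambda}\ar[l,"\lh"']\ar[r,"\rh"]&\cB_G.
\end{tikzcd}
\end{equation}
In both rows $\lh$ keeps $\cE'$ and $\rh$ keeps $\cE$. These maps are proper and locally trivial, and their fibers are Schubert varieties of dimension $d_\lambda$ in the affine Grassmannian. Note that $f^*\hbar=c_1(T_C)=(2-2g)\xi$.

\begin{defn}
A \emph{local volume datum} $v=(\cK,\frc,\frd)$ consists of a complex of sheaves $\cK$ on some $\Hk^{\loc}_{\leq\lambda}$ and two morphisms $\frd:\uk\to\rh_!\cK$ and $\frc:\lh_!\cK\to\uk[2]$. We write $e_v\in\pi_1(G)$ for the class of $\lambda$.
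\end{defn}

These are the local volume data of degree $2$ in \cite[\S2.1]{WW}, with a shift absorbed into $\cK$.

\subsection{Relative Hecke operators}
By proper base change, $\frc$ and $\frd$ pull back to the top row of \eqref{diag:hecke}. They define the \emph{global relative Hecke operator}
\[
\Gamma_{c,v}:H^*_c(\Bun_G)\to H^*_c(\Bun_G\times C)\xrightarrow{\frd}H^*_c(\Hk_{\leq\lambda},f_{\Hk}^*\cK)\xrightarrow{\frc}H^{*+2}_c(\Bun_G\times C)\xrightarrow{\int_C}H^*_c(\Bun_G),
\]
which shifts the components of $\Bun_G$ by $e_v$. We will work with its transpose.

In each row of \eqref{diag:hecke}, the two projections have the same relative dualizing complex $\omega=\lh^!\uk\cong\rh^!\uk$.\footnote{This identification is part of the definition of the local operators in \cite[\S2.2]{WW}. It is unique up to a scalar, and is normalized to be the evident one on the open stratum, where both projections are smooth of relative dimension $d_\lambda$. So the local identification pulls back to the global one, which comes from the smoothness of $\Bun_G\times C$.} By adjunction, $\frc$ is a morphism $\cK\to\omega[2]$. For a class $u$ of cohomological degree $m$ on the Hecke stack, the composite
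\[
\uk\xrightarrow{\frd}\rh_!\cK\xrightarrow{\frc}\rh_!\omega[2]\xrightarrow{u}\rh_!\omega[m+2]\xrightarrow{\text{counit}}\uk[m+2]
\]
is a class on the base. This defines maps
\[
\phi_v:H^*(\Hk_{\leq\lambda})\to H^{*+2}(\Bun_G\times C),\qquad
\phi_v^{\loc}:H^*(\Hk^{\loc}_{\leq\lambda})\to H^{*+2}(\cB_G).
\]
Naturality of the counit and base change give
\begin{equation}\label{eq:phi}
\phi_v(\rh^*\alpha\cdot u)=\alpha\,\phi_v(u),\qquad
\phi^{\loc}_v(\rh^*p\cdot u)=p\,\phi_v^{\loc}(u),\qquad
\phi_v\circ f_{\Hk}^*=f^*\circ\phi_v^{\loc}
\end{equation}
for $\alpha\in H^*(\Bun_G\times C)$ and $p\in S$. Under Poincar\'e duality, the transpose of $\Gamma_{c,v}$ is
\begin{equation}\label{eq:transpose}
\Gamma_v(\alpha)=\int_C\phi_v(\lh^*\alpha),\qquad\alpha\in H^*(\Bun_G).
\end{equation}
Indeed, $\langle\alpha,\Gamma_{c,v}\beta\rangle$ and $\langle\Gamma_v\alpha,\beta\rangle$ are both the image of $\lh^*\alpha\cup\frc(\frd(\beta))\in H_c^*(\Hk_{\leq\lambda},\omega)$ under the trace map. The \emph{local relative Hecke operator} is $\Gamma_v^{\loc}=\phi_v^{\loc}\circ\lh^*:S\to S$. From now on, $v$ enters only through \eqref{eq:phi} and \eqref{eq:transpose}.

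\subsection{Local calculations}

\subsubsection{Torus fixed points}
Let $\cF$ be a $T$-bundle on a curve or disc with a marked point $c$, and let $\mu\in X_*(T)$. Define $\cF(\mu c)$ by tensoring the line bundle attached to each $\chi_i$ with $\cO(\mu_ic)$. The map $\cF(\mu c)\dashrightarrow\cF$ induces a modification of $G$-bundles. Let $\Omega$ be the finite set of $\mu$ for which it is bounded by $\lambda$. For $\mu\in\Omega$ we obtain maps
\[
\iota_\mu:\Bun_T\times C\to\Hk_{\leq\lambda},\qquad\iota_\mu:\cB_T\to\Hk^{\loc}_{\leq\lambda},
\]
which commute with restriction to the disc. The fiber of $\cO(c)$ at $c$ is the tangent line. So for $p\in R^W$ we have, in $R[\hbar]$,
\begin{equation}\label{eq:shift}
\iota_\mu^*\rh^*p=p(x),\qquad\iota_\mu^*\lh^*p=p(x+\mu\hbar).
\end{equation}

\begin{lemma}\label{lem:basis}
There are even classes $u_\sigma\in H^*(\Hk^{\loc}_{\leq\lambda})$, indexed by $\sigma\in\Omega$, with the following properties.
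\begin{enumerate}
\item The $u_\sigma$ are a basis of $H^*(\Hk^{\loc}_{\leq\lambda})$ over $S$, and the $f_{\Hk}^*u_\sigma$ are a basis of $H^*(\Hk_{\leq\lambda})$ over $H^*(\Bun_G\times C)$. Both rings act through $\rh^*$.
\item The matrix $P=(\iota_\mu^*u_\sigma)_{\mu,\sigma\in\Omega}$ over $R[\hbar]$ satisfies $\det P\not\equiv0\pmod\hbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the fiber of $\rh$. Its $T$-fixed points are the points given by the $\iota_\mu$, $\mu\in\Omega$. Their Iwahori orbits pave $X$ by affine spaces, on which $T$ acts linearly with roots as weights. So $H^*(X)$ is even, of dimension $|\Omega|$, and the Leray spectral sequence $S\otimes H^*(X)\Rightarrow H^*(\Hk^{\loc}_{\leq\lambda})$ degenerates by parity. Choose the $u_\sigma$ to lift a homogeneous basis of $H^*(X)$. They define a morphism $\bigoplus_\sigma\uk[-|u_\sigma|]\to\rh_*\uk$ on $\cB_G$. By proper base change it is an isomorphism, and it stays one after any base change. This proves (1).

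Base change to $\BB T$ shows that the $u_\sigma$ give an $R$-basis of $H_T^*(X)$. Thus $P|_{\hbar=0}$ is the matrix of the restriction $H^*_T(X)\to H_T^*(X^T)=R^\Omega$. This map is injective, by induction on the number of cells. Indeed, the long exact sequence attached to an open cell $U$ is short exact by parity, and $H^*_{T,c}(U)\to H_T^*(U^T)$ is multiplication by a product of roots. This proves (2).
\end{proof}

\subsubsection{The local constants}\label{sec:constants}
Let $p\in R^W$, and let $z\in S^\Omega$ be the coordinate vector of $\lh^*p-\rh^*p$ in the basis $(u_\sigma)$. By \eqref{eq:shift} we have $Pz\equiv0\pmod\hbar$, so $z\equiv0\pmod\hbar$ by Lemma \ref{lem:basis}(2). Hence there is a unique class $[p]\in H^*(\Hk^{\loc}_{\leq\lambda})$ with $\lh^*p-\rh^*p=\hbar\,[p]$. Its restrictions are difference quotients:
\begin{equation}\label{eq:bracket}
\iota_\mu^*[p]=\delta_\mu p(x,\hbar),\qquad\text{where }\ \delta_\mu p(x,\hbar):=\frac{p(x+\mu\hbar)-p(x)}{\hbar}\in R[\hbar].
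\end{equation}

The degree one part of $S$ is $k\hbar$. So we can define $b_v\in k$ and a degree preserving map $\nabla_v:R^W\to R^W$ by
\[
\phi_v^{\loc}(1)=-b_v\hbar,\qquad\nabla_v(p)=\phi_v^{\loc}([p])\bmod\hbar.
\]
Equivalently,
\begin{equation}\label{eq:localexpansion}
\Gamma_v^{\loc}(p)\equiv\hbar\,\bigl(-b_vp+\nabla_vp\bigr)\pmod{\hbar^2}.
\end{equation}
Since $[pp']=\rh^*p\cdot[p']+\rh^*p'\cdot[p]+\hbar[p][p']$, the map $\nabla_v$ is a derivation. It therefore induces a graded endomorphism $E_v$ of $\VV$. These are the $b_v$ and $E_v$ of \cite[\S2.3]{WW}.

\subsection{Volume of Shtukas: the general statement}
Let $v_I=(v_1,\dots,v_r)$ be local volume data with $\sum_ie_{v_i}=0$. For $e\in\pi_1(G)$, put
\begin{equation}\label{eq:vol}
\vol(\Sht^e_{G,I},v_I)=\sum_m(-1)^m\tr\bigl(\Frob\circ\Gamma_{c,v_1}\circ\cdots\circ\Gamma_{c,v_r}\mid H_c^m(\Bun_G^e)\bigr).
\end{equation}
For $t\in\CC^r$, define a number and a graded automorphism of $\VV$ by
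\[
b(t)=(2g-2)\sum_{i=1}^rb_{v_i}t_i,\qquad M(t)=q^{t_rE_{v_r}}\cdots q^{t_1E_{v_1}}.
\]
If the $E_{v_i}$ commute, choose a homogeneous basis of $\VV$, of degrees $d_1,\dots,d_n$, in which they are all triangular. Let $-\epsilon_{v_i,j}$ be the $j$-th diagonal entry of $E_{v_i}$, and set
\[
D_{v_i}=(2g-2)b_{v_i}+(\log q)^{-1}\sum_{j=1}^n\epsilon_{v_i,j}\partial_{s_j}.
\]

\begin{thm}\label{thm:main}
The series \eqref{eq:vol} converges absolutely, and
\begin{equation}\label{eq:general}
\vol(\Sht^e_{G,I},v_I)=\frac{q^{\dim\Bun_G}}{(\log q)^r}\,\partial_{t_1}\cdots\partial_{t_r}\Big|_{t=0}\Bigl(q^{b(t)}\prod_d\det Z_C\bigl(q^{-d}M(t)|_{\VV_d}\bigr)\Bigr).
\end{equation}
In particular, if the $E_{v_i}$ commute, then
\begin{equation}\label{eq:commuting}
\vol(\Sht^e_{G,I},v_I)=q^{\dim\Bun_G}\bigl(D_{v_1}\cdots D_{v_r}\mathscr{L}_{C,G}\bigr)(0,\dots,0).
\end{equation}
\end{thm}

\begin{remark}
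Formula \eqref{eq:commuting} is the main theorem of Wang and Wei \cite[Theorem 2.13]{WW}. They also assume that the $v_i$ are defined over a number field, which we do not need. Formula \eqref{eq:general} covers further cases, since commutativity can fail in type $D_n$ with $n$ even \cite{Feng}.
\end{remark}

\section{Computing global relative Hecke operators}
We state the commutator relation in \S\ref{sec:commutator} and deduce Theorem \ref{thm:main} from it in \S\ref{sec:leading}. The relation itself is proved in \S\ref{sec:splitting}.

\subsection{\texorpdfstring{Cohomology of $\Bun_G$}{Cohomology of BunG}}

\subsubsection{Atiyah--Bott formula}
For $p\in S$ and $\gamma\in H^*(C)$, put $p^\gamma=\int_Cf^*p\cdot\gamma\in H^*(\Bun_G)$. As $\gamma$ varies, these are the K\"unneth components of $f^*p$. Let $A=\Sym(\VV\otimes H^*(C))$ be the free graded-commutative algebra in which $p_j\otimes\gamma$ has cohomological degree $2d_j-2+|\gamma|$. This is positive, so the piece $A^m$ of cohomological degree $m$ is finite-dimensional.

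\begin{thm}[Atiyah--Bott \cite{AB}; Heinloth--Schmitt \cite{HS} in any characteristic]\label{thm:AB}
For each $e\in\pi_1(G)$, the assignment $p_j\otimes\gamma\mapsto p_j^\gamma$ defines a ring isomorphism $A\cong H^*(\Bun_G^e)$.
\end{thm}

We use it to identify the cohomology of every component with $A$.

\subsubsection{Height}
Give the algebra $A$ a second grading, the \emph{height}, by declaring that $p_j^\gamma$ has height $2d_j-1$ for every $\gamma$.

\begin{lemma}\label{lem:height}
Let $p\in S$ be homogeneous of degree $d\geq1$, and let $\bar p\in\VV_d$ be the class of $p\bmod\hbar$. Then $p^\gamma-\bar p^{\,\gamma}$ is a sum of terms of height less than $2d-1$.
\end{lemma}

\begin{proof}
We may assume that $p=\hbar^ap_{j_1}\cdots p_{j_N}$. The K\"unneth components of $f^*p_j$ have height $2d_j-1$, and those of $f^*\hbar$ are scalars. So $p^\gamma$ has height $2d-2a-N$. This is less than $2d-1$ unless $(a,N)=(0,1)$. In that case $p=\bar p$, and in all other cases $\bar p=0$.
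\end{proof}

\subsection{The commutator relation}\label{sec:commutator}
The following is \cite[Theorem 3.2]{WW}, written in K\"unneth components.

\begin{thm}\label{thm:commutator}
For $p\in R^W$ and $\gamma\in H^*(C)$, the following holds in $H^*(\Hk_{\leq\lambda})$:
\[
\lh^*p^\gamma=\rh^*p^\gamma+f_{\Hk}^*[p]\cdot\rh^*\gamma.
\]
\end{thm}

\subsection{Leading terms and traces}\label{sec:leading}
For a graded endomorphism $E$ of $\VV$, let $\partial_E$ be the derivation of $A$ that extends $E\otimes1$. It preserves both gradings. The operator $\Gamma_v$ maps the cohomology of each component of $\Bun_G$ to that of a single component, so each of its blocks is an endomorphism of $A$.

\begin{prop}\label{prop:leading}
On each block, $\Gamma_v-(2g-2)b_v-\partial_{E_v}$ strictly lowers height.
\end{prop}

\begin{proof}
Take a monomial $\alpha=p_{j_1}^{\gamma_1}\cdots p_{j_N}^{\gamma_N}$ with homogeneous $\gamma_i$. As in \cite[\S3.3]{WW}, apply Theorem \ref{thm:commutator} to each factor of $\lh^*\alpha$ and multiply out. By \eqref{eq:phi} and \eqref{eq:transpose},
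\[
\Gamma_v(\alpha)=\sum_{J\subset\{1,\dots,N\}}\pm\Bigl(\prod_{i\notin J}p_{j_i}^{\gamma_i}\Bigr)Q_J^{\gamma_J},
\qquad Q_J=\phi_v^{\loc}\Bigl(\prod_{i\in J}[p_{j_i}]\Bigr),\quad\gamma_J=\prod_{i\in J}\gamma_i.
\]
The sign is the Koszul sign for moving the factors in $J$ to the right. Since $Q_\varnothing=-b_v\hbar$, the term $J=\varnothing$ equals $(2g-2)b_v\alpha$.

For $J\neq\varnothing$, the polynomial $Q_J$ has degree $d=1+\sum_{i\in J}(d_{j_i}-1)$. By Lemma \ref{lem:height}, every term of $Q_J^{\gamma_J}$ has height at most
\[
2d-1=\sum_{i\in J}(2d_{j_i}-1)-(|J|-1).
\]
So the terms with $|J|\geq2$ have smaller height than $\alpha$. For $J=\{i\}$ we have $\overline{Q_J}=E_vp_{j_i}$ by the definition of $E_v$. By Lemma \ref{lem:height} again, these terms add up to $\partial_{E_v}\alpha$ modulo smaller height.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The transpose of $\Frob$ under Poincar\'e duality is $q^{\dim\Bun_G}\Frob^{-1}$. So, term by term, \eqref{eq:vol} is the series
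\[
q^{\dim\Bun_G}\sum_{m\geq0}(-1)^m\tr\bigl(\Gamma_{v_r}\cdots\Gamma_{v_1}\Frob^{-1}\mid A^m\bigr).
\]
Frobenius multiplies $f^*p_j$ by $q^{d_j}$ and $\xi$ by $q$. Therefore $\Frob(p_j^\gamma)=q^{d_j-1}p_j^{\Frob(\gamma)}$, and in particular $\Frob$ preserves height. By Proposition \ref{prop:leading}, the traces do not change if we replace each $\Gamma_{v_i}$ by
\[
(2g-2)b_{v_i}+\partial_{E_{v_i}}=(\log q)^{-1}\,\partial_{t_i}\Big|_{t_i=0}\Bigl(q^{(2g-2)b_{v_i}t_i}\Sym\bigl(q^{t_iE_{v_i}}\otimes1\bigr)\Bigr).
\]
Let $\Phi(t)$ act on $\VV_d\otimes H^*(C)$ by $q^{-d}M(t)\otimes q\,\Frob^{-1}$. We obtain
\begin{equation}\label{eq:termwise}
\tr\bigl(\Gamma_{v_r}\cdots\Gamma_{v_1}\Frob^{-1}\mid A^m\bigr)=(\log q)^{-r}\,\partial_{t_1}\cdots\partial_{t_r}\Big|_{t=0}\Bigl(q^{b(t)}\tr\bigl(\Sym\Phi(t)\mid A^m\bigr)\Bigr).
\end{equation}

The eigenvalues of $q\,\Frob^{-1}$ on $H^i(C)$ are those of $\Frob$ on $H^{2-i}(C)$, so they have absolute value at most $q$. As all $d_j\geq2$, there are $\varrho<1$ and a polydisc around $t=0$ on which all eigenvalues of $\Phi(t)$ have absolute value at most $\varrho$. For each such $t$, triangularize $\Phi(t)$ in a homogeneous basis. Then $\tr(\Sym\Phi(t)\mid A^m)$ is a sum, over the monomials of cohomological degree $m$, of the corresponding products of eigenvalues. Summing the geometric series gives
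\[
\sum_m(-1)^m\tr\bigl(\Sym\Phi(t)\mid A^m\bigr)
=\frac{\det(1-\Phi(t)\mid\VV\otimes H^1(C))}{\det(1-\Phi(t)\mid\VV\otimes H^{\mathrm{even}}(C))}
=\prod_d\det Z_C\bigl(q^{-d}M(t)|_{\VV_d}\bigr).
\]
The terms on the left are holomorphic in $t$. They are dominated, uniformly on the polydisc, by the convergent sum of $\varrho^{\text{number of factors}}$ over all monomials. By Cauchy's estimates we may differentiate term by term, and the resulting series converges absolutely. With \eqref{eq:termwise}, this proves \eqref{eq:general}.

If the $E_{v_i}$ commute, then $M(t)$ has eigenvalues $q^{-s_j}$ with $s_j=\sum_i\epsilon_{v_i,j}t_i$. The function differentiated in \eqref{eq:general} is then $q^{b(t)}\mathscr{L}_{C,G}(s_1,\dots,s_n)$, and the chain rule gives \eqref{eq:commuting}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:commutator}}\label{sec:splitting}

\subsubsection{Restriction to $T$-bundles}
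The components $\Bun_T^\nu$ of $\Bun_T$ are indexed by the degree $\nu\in X_*(T)$. Over $\overline{\FF}_q$, each is isomorphic to $\BB T\times\mathrm{Jac}(C)^n$. Fix a basis $\eta_1,\dots,\eta_{2g}$ of $H^1(C)$. On $\Bun_T^\nu\times C$, the first Chern class of the $i$-th universal line bundle has a K\"unneth decomposition
\begin{equation}\label{eq:x}
x_i=y_i+\sum_{a=1}^{2g}\theta_{ia}\eta_a+\nu_i\xi.
\end{equation}
By the standard description of the Poincar\'e bundle, $H^*(\Bun_T^\nu)=k[y]\otimes\bigwedge(\theta)$ is free on the classes $y_i$ and $\theta_{ia}$.

\begin{lemma}[cf.\ \cite{HS}]\label{lem:bunT}
The restriction $H^*(\Bun_G)\to H^*(\Bun_T)$ is injective.
\end{lemma}

\begin{proof}
Fix $e\in\pi_1(G)$. The algebra $A=H^*(\Bun_G^e)$ is free on the K\"unneth components of the $f^*p_j$. On $\Bun_T^\nu$ these become the components of $p_j(x)$. By \eqref{eq:x} and Taylor's formula, the coefficients of $1$, $\eta_a$ and $\xi$ in $p_j(x)$ are
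\begin{equation}\label{eq:taylor}
p_j(y),\qquad\sum_i\frac{\partial p_j}{\partial x_i}(y)\,\theta_{ia},\qquad\sum_i\frac{\partial p_j}{\partial x_i}(y)\,\nu_i+\tau_j(y,\theta),
\end{equation}
where $\tau_j$ does not depend on $\nu$. Treat the $\nu_i$ as indeterminates. Then \eqref{eq:taylor} defines a homomorphism $\psi:A\to k[y,\nu]\otimes\bigwedge(\theta)$, whose value at a given degree $\nu$ is the restriction to $\Bun_T^\nu$. The degrees lying over $e$ form a coset of the coroot lattice, which is Zariski dense in $k^n$ because $G$ is semisimple. So it suffices to prove that $\psi$ is injective.

The generators of the first kind in \eqref{eq:taylor} generate a copy of $R^W$, which $\psi$ embeds in the field $K=k(y)$. Since $A$ is free over this subring, $A$ embeds in $K\otimes_{R^W}A$. The $p_j$ are algebraically independent, so their Jacobian matrix is invertible over $K$. We can therefore solve \eqref{eq:taylor} uniquely, first for the $\theta_{ia}$ and then for the $\nu_i$. Hence $\psi$ extends to an isomorphism $K\otimes_{R^W}A\cong K[\nu]\otimes\bigwedge(\theta)$.
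\end{proof}

\subsubsection{The splitting principle}

\begin{prop}\label{prop:splitting}
If $w\in H^*(\Hk_{\leq\lambda})$ satisfies $\iota_\mu^*w=0$ in $H^*(\Bun_T\times C)$ for all $\mu\in\Omega$, then $w=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basis}(1), write $w=\sum_\sigma f_{\Hk}^*u_\sigma\cdot\rh^*w_\sigma$ with $w_\sigma\in H^*(\Bun_G\times C)$. Fix $\nu$, and let $w'_\sigma$ be the restriction of $w_\sigma$ to $\Bun_T^\nu\times C$. The hypothesis says that $\sum_\sigma P_{\mu\sigma}(x,\hbar)\,w'_\sigma=0$ for all $\mu$, where $x$ is given by \eqref{eq:x} and $\hbar=(2-2g)\xi$. The entries of $P$ are even, hence central, so $\det P(x,\hbar)\cdot w'_\sigma=0$ for all $\sigma$.

The classes $x_i-y_i$ and $\hbar$ lie in the nilpotent ideal generated by $H^{>0}(C)$. Thus $\det P(x,\hbar)-\det P(y,0)$ is nilpotent, and some power of $\det P(y,0)$ kills $w'_\sigma$. By Lemma \ref{lem:basis}(2), $\det P(y,0)$ is a nonzero element of $k[y]$. As $H^*(\Bun_T^\nu\times C)$ is free over $k[y]$, we get $w'_\sigma=0$. This holds for every $\nu$, so $w_\sigma=0$ by Lemma \ref{lem:bunT} and the K\"unneth formula.
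\end{proof}

\subsubsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:commutator}]
By Proposition \ref{prop:splitting}, it suffices to check the identity after applying each $\iota_\mu^*$. Work on $(\Bun_T\times C)\times C$, where the middle factor is the leg and the bundles live on the last factor. Let $\Delta$ be the class of the diagonal of $C\times C$, and let $x'$ be the vector of first Chern classes of the universal $T$-bundle $\cF$. Then $\cF(\mu c)$ has first Chern classes $x'+\mu\Delta$. With $\gamma$ placed on the last factor, we get
\[
\iota_\mu^*\bigl(\lh^*p^\gamma-\rh^*p^\gamma\bigr)=\int_C\bigl(p(x'+\mu\Delta)-p(x')\bigr)\gamma=\int_C\Delta\cdot\delta_\mu p(x',\Delta)\,\gamma.
\]
Multiplying by $\Delta$ and integrating over the last factor is restriction to the diagonal. There $x'$ becomes $x$, and $\Delta$ becomes $c_1(T_C)=\hbar$. So the right side is $\delta_\mu p(x,\hbar)\,\gamma$. By \eqref{eq:bracket}, this equals $\iota_\mu^*(f_{\Hk}^*[p]\cdot\rh^*\gamma)$.
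\end{proof}

\section{Line bundles and an example}\label{sec:linebundles}
It remains to specialize Theorem \ref{thm:main} to the setting of the introduction.

\subsection{The volume datum of a line bundle}
Given $\lambda$ and $\cL$, let $v_\lambda=(\uk,\frc,\frd)$. Here $\frd$ is the unit of adjunction, and $\frc$ is cup product with $c_1(\cL)^{d_\lambda+1}$ followed by integration along the fibers of $\lh$. Then
\[
\phi^{\loc}_{v_\lambda}(u)=\rh_!\bigl(c_1(\cL)^{d_\lambda+1}\cdot u\bigr).
\]
We put $b_\lambda=b_{v_\lambda}$ and $\epsilon_{\lambda,j}=\epsilon_{v_\lambda,j}$. In \cite[\S4.1]{WW} the fundamental class is factored as $\uk\to\mathrm{IC}_\lambda[-d_\lambda]\to\omega[-2d_\lambda]$, and the middle term serves as $\cK$. This gives the same operators and the same constants.

\begin{proof}[Proof of Theorems \ref{thm:same} and \ref{thm:diff}]
By base change and the projection formula, the operator \eqref{eq:gammaintro} is $\Gamma_{c,v_{\lambda_1}}\circ\cdots\circ\Gamma_{c,v_{\lambda_r}}$. If $\Sht_{\leq\lambda_I}$ is nonempty, then $\sum_ie_{v_{\lambda_i}}=0$, because Frobenius preserves the components of $\Bun_G$. Summing \eqref{eq:commuting} over $e\in\pi_1(G)$ proves Theorem \ref{thm:diff}. When all $\lambda_i$ are equal, the chain rule turns it into the formula of Theorem \ref{thm:same}.

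For the rationality statement, let $T\times\mathbb{G}_m$ act on the fiber $X$ of $\rh$, with $\mathbb{G}_m$ rotating the disc. The localization theorem \cite[Theorem 1]{EG} says that pushforward from the fixed locus is an isomorphism on equivariant Chow groups after tensoring with $\QQ(x,\hbar)$. So $[X]$ is a combination of the classes of the fixed points, with coefficients $\kappa_\mu\in\QQ(x,\hbar)$. Also $L_\mu=\iota_\mu^*c_1(\cL)$ is a linear form in $(x,\hbar)$ with rational coefficients. By \eqref{eq:shift}, for $p\in R^W$ we have
\begin{equation}\label{eq:difference}
\Gamma^{\loc}_{v_\lambda}(p)=\sum_{\mu\in\Omega}\kappa_\mu\,L_\mu^{d_\lambda+1}\,p(x+\mu\hbar).
\end{equation}
Hence $\Gamma^{\loc}_{v_\lambda}$ preserves polynomials with rational coefficients. By \eqref{eq:localexpansion}, $b_\lambda$ is rational and $E_{v_\lambda}$ is defined over $\QQ$, so its eigenvalues are algebraic.
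\end{proof}

\subsection{Rank one}
Difference operators such as \eqref{eq:difference} are familiar from the abelianization of Coulomb branches \cite{BFN}. We compute one to check the signs.

\begin{example}
Let $G=\mathrm{PGL}_2$ with $\lambda$ minuscule, and let $x$ be the root. Then $X=\mathbb{P}^1$, $\Omega=\{\pm1\}$ and $\kappa_\mu=-1/(\mu x)$. Let $\cL$ be the determinant line bundle, whose fourth power is the relative determinant of the two adjoint bundles. Then $L_\mu=-(2\mu x+\hbar)/4$, so
\[
\Gamma^{\loc}_{v_\lambda}(p)=\frac{(2x-\hbar)^2p(x-\hbar)-(2x+\hbar)^2p(x+\hbar)}{16x}\equiv-\frac{\hbar}{2}\Bigl(p+x\frac{dp}{dx}\Bigr)\pmod{\hbar^2}.
\]
Taking $p=1$ and $p=x^2$ gives $b_\lambda=1/2$ and $\epsilon_{\lambda,1}=1$, in agreement with \cite[\S5]{WW}.
\end{example}

\begin{thebibliography}{BFN18}

\bibitem[AB83]{AB}
M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

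\bibitem[BF08]{BF}
R.~Bezrukavnikov and M.~Finkelberg, \emph{Equivariant Satake category and Kostant--Whittaker reduction}, Mosc. Math. J. \textbf{8} (2008), 39--72.

\bibitem[BFN18]{BFN}
A.~Braverman, M.~Finkelberg, and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal{N}=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

\bibitem[EG98]{EG}
D.~Edidin and W.~Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. \textbf{120} (1998), 619--636.

\bibitem[Fen26]{Feng}
T.~Feng, \emph{Eigenweights for arithmetic Hirzebruch Proportionality}, 2026, arXiv:2601.23245.

\bibitem[FYZ26]{FYZ}
T.~Feng, Z.~Yun, and W.~Zhang, \emph{Arithmetic volumes of moduli stacks of Shtukas}, 2026, arXiv:2601.18557.

\bibitem[HS10]{HS}
J.~Heinloth and A.~H.~W. Schmitt, \emph{The cohomology rings of moduli stacks of principal bundles over curves}, Doc. Math. \textbf{15} (2010), 423--488.

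\bibitem[Liu26]{Liu}
S.~Liu, \emph{Automorphic commutator relations in relative geometric Langlands}, 2026, arXiv:2610.05781.

\bibitem[LW25]{LW}
S.~Liu and Z.~Wang, \emph{Higher period integrals and derivatives of $L$-functions}, 2025, arXiv:2504.00275.

\bibitem[WW26]{WW}
Z.~Wang and W.~Wei, \emph{Arithmetic volume of Shtukas and Langlands duality}, 2026, arXiv:2604.03763.

\end{thebibliography}

\end{document}
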